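# Exact Amplitude of the Low Temperature Specific Heat of Marginal Quantum Mean Field Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the amplitude of the law $C_v\simeq AT^3$ for three marginally stable quantum glasses: the pinned elastic lattice, the spherical $p$-spin glass and the bosonic $SU(N)$ Heisenberg spin glass. Working from the replica saddle point equations, with no expansion in $\hbar$ or $1/S$, we prove that $A$ is strictly positive and fixed by the low frequency local susceptibility. For the two spin glasses, $A$ is a pure number times $(a/\chi)^3$, where $\chi$ is the static local susceptibility and $a$ its Ohmic slope. For mixtures of $p$-spin interactions the entropy obeys the same law, but the energy acquires a $T^2$ term, which we compute.

## I. INTRODUCTION.

The specific heat of glasses is linear in $T$ at low temperature [1], a fact usually attributed to two-level systems [2]. Mean field models allow one to ask what a microscopic Hamiltonian predicts. The first studies of the marginal phases of the quantum spherical $p$-spin glass [3] and of the $SU(N)$ Heisenberg spin glass [4] favored a linear law. A numerical solution of the latter suggested $T^2$ [5].

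For pinned elastic systems [6], Schehr, Giamarchi and Le Doussal found that the linear term cancels in the first two orders in $\hbar$, and they computed the $T^3$ amplitude at leading order [7]. Schehr [8] then exhibited a consistent low $T$ expansion in which the terms $T$ and $T^2$ cancel in all three models, with no semiclassical approximation. That argument does not give the cubic coefficient, and shows it to be nonzero only by appeal to the leading semiclassical order.

The cubic law has since been interpreted in terms of weakly coupled random oscillators [9,10]. Debye behavior has been derived in semiclassical expansions for the perceptron [11] and for coupled anharmonic oscillators [12]. A linear law has also been reported again for the marginal $p$-spin solution, from an approximate propagator and numerics [13]. To our knowledge, the amplitude has not been obtained at finite $\hbar$ in any of the three models.

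Here we show that

$$
C_v\simeq AT^3,\qquad A=\frac{16\pi^3\sigma}{15}\,\frac{a^3}{\alpha^2}>0 . \tag{1}
$$

The slope $a$ is defined by the $T=0$ local propagator, $\mathrm{Re}\,G(\omega_n)\simeq\chi-a|\omega_n|$. The factor $\sigma$ is $1/2$ for real coordinates and $1$ for complex bosons. The constant $\alpha$ is static, and $\alpha^2=\chi^3$ in both spin glasses. We assume no form for the low $T$ expansion of the solution. The estimates we need follow from positivity of its spectral weight.

As in Ref. [8], the replica saddle point equations are our starting point. Our theorem is about these equations, and we do not justify the replica method.

Section II puts the three models in a common form. Section III states and proves the result, and Section IV concludes. The longer estimates are in two appendices.

## II. MODELS AND MEAN FIELD EQUATIONS.

We set $\hbar=k_B=1$, $\beta=1/T$ and $\omega_n=2\pi nT$. For a $\beta$-periodic function, $F_n=\int_0^\beta e^{i\omega_n\tau}F\,d\tau$ and $F_\pm(\tau)=F(\pm\tau)$. Unmarked integrals run over one period. In each model $G(\tau)$ is the connected local propagator, and

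$$
\chi=G_{n=0},\qquad b=\tfrac12[G(0^+)+G(0^-)]=T\sum_n\mathrm{Re}\,G_n .
$$

### A. Pinned elastic lattice (Model I).

Let $\nu$ be the normalized density of eigenvalues of the elastic matrix over the Brillouin zone, and let $\mathcal J_m(z)=\int\nu(d\lambda)(\lambda+z)^{-m}$. The disorder enters through $\varphi(x)=\rho_0^2\sum_{K\ne0}\Delta_Ke^{xK^2}$, with $\Delta_K\ge0$, which we assume finite for some $x>0$. Put $\kappa_j=\varphi^{(j)}(-b)$. The variational equations [6–8], in which $B=2b$, read

$$
G_n=\mathcal J_1(z_n),\quad z_n=\Sigma+M\omega_n^2+\int(1-\cos\omega_n\tau)[\varphi'(G-b)-\kappa_1],\quad \kappa_2\mathcal J_2(\Sigma)=1 . \tag{2}
$$

The last equation is marginality. It makes $\Sigma$ and $\chi=\mathcal J_1(\Sigma)$ functions of $b$, with

$$
\frac{d\chi}{db}=w\equiv\frac{\kappa_3\alpha^2}{2},\qquad \alpha^2\equiv\frac{\mathcal J_2(\Sigma)^3}{\mathcal J_3(\Sigma)} . \tag{3}
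$$

With $F(x)=\frac x2\varphi'(x)-\varphi(x)$, the energy per site is

$$
E=T\sum_n(1-M\omega_n^2G_n)+\int[F(G-b)-F(-b)]-X(b). \tag{4}
$$

Here $X$ is the integral over the replica index. For continuous replica symmetry breaking (RSB), which occurs in $d>2$, the rescaled breakpoint equals $w$ and $X'=-\frac w2(\kappa_1+b\kappa_2)$ [7,8]. Model I refers to this case. We return to one step solutions in Sec. III C.

### B. Quantum spherical spin glass (Model II).

A particle of mass $M$ moves on a sphere of radius $\sqrt N$ in a Gaussian potential of covariance $N\xi$. Here $\xi(q)=\sum_{p\ge3}c_pq^p$ is a polynomial with $c_p\ge0$. References [3,8] treat the *pure* case of a single term, and their equations extend to mixtures on replacing the monomial by $\xi$.

The marginal one step solution obeys (2) and (3) with $\nu=\delta_0$ and $\varphi(x)=\xi(1+x)$. The Edwards–Anderson parameter is $q=1-b$. Thus $\chi=1/\Sigma=\xi''(q)^{-1/2}$ and $\alpha^2=\chi^3$. The breakpoint $m=Ty$ solves $\xi'(q)=q/[\chi(\chi+yq)]$, which gives

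$$
y=\chi\Big(\frac{\xi''}{\xi'}-\frac1q\Big). \tag{5}
$$

The energy per spin is

$$
E=\frac T2\sum_n(1-M\omega_n^2G_n)-\int[\xi(q+G)-\xi(q)]-y\,\xi(q). \tag{6}
$$

### C. Bosonic $SU(N)$ spin glass (Model III).

We take $G=-\tilde{\mathcal G}$ and $q=g$ in the notation of Ref. [8]. The marginal solution [4,8] satisfies

$$
\frac1{G_n}=-i\omega_n+\sqrt3Jq+J^2\int(1-e^{i\omega_n\tau})[(q+G_+)^2(q+G_-)-q^3], \tag{7}
$$

with $q=S-G(0^-)=S+\frac12-b$. Hence $\chi=1/(\sqrt3Jq)$, and we set $\alpha^2=\chi^3$. The energy per site and flavor is

$$
E=-\frac{J^2}2\int[(q+G_+)^2(q+G_-)^2-q^4]-\frac{Jq^2}{\sqrt3}. \tag{8}
$$

### D. A common form.

Separating the part of the self-energy that is linear in $G$, we can write all three models as

$$
G_n=g(D_n),\qquad D_n=k(\omega_n)+\int(1-e^{i\omega_n\tau})\,r(\tau)\,d\tau . \tag{9}
$$

For Models I and II, $\sigma=\frac12$, $k=M\omega^2$, $\mu=\Sigma+\kappa_2\chi$, and

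$$
\begin{aligned}
&g=\mathcal J_1(D+\mu-\kappa_2g),\qquad r=\varphi'(G-b)-\kappa_1-\kappa_2G,\\
&V=\varphi(G-b)-\kappa_0-\kappa_1G-\tfrac12\kappa_2G^2 .
\end{aligned}\tag{10}
$$

For Model III, $\sigma=1$, $k=-i\omega$, $\mu=2\sqrt3Jq$, and

$$
\begin{aligned}
&1/g=D+\mu-J^2q^2(2g+\bar g),\qquad r=J^2[q(G_+^2+2G_+G_-)+G_+^2G_-],\\
&V=\tfrac14J^2[2qG_+G_-(G_++G_-)+G_+^2G_-^2].
\end{aligned}\tag{11}
$$

The cubic potential $V$ will enter the free energy.

Let $\mathcal L$ be the class of bounded functions of the form $\int e^{-\Omega\tau}\varrho(d\Omega)$ on $0<\tau<\beta$, with $\varrho\ge0$. This is the Lehmann representation, which every thermal autocorrelation function has. We call a solution *physical* if $G\in\mathcal L$. Then $|G_n|\le\chi$, which selects the root $g$. Also $r\in\mathcal L$, since $r$ is a series in $G_\pm$ with nonnegative coefficients.

Throughout, $b$ stays in a fixed compact interval on which $\Sigma>0$ (Model I) or $q>0$ (Models II and III). Constants $C,c>0$ depend only on the model and this interval, and $T$ is small.

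A *branch* is a family of physical solutions for $0<T<T_0$ with two properties. The function $x\mapsto G(\beta x)$ is $C^1$ in $T$ for the sup norm, and $b$ and $G(\tau)$ have limits as $T\to0$. Limits carry a superscript $0$.

## III. LOW TEMPERATURE ANALYSIS.

The entropy $s$ of a solution is defined in Sec. III B.

**Theorem.**

*(a) For any $M$ or $S$ and any $0<\varepsilon<1$, every physical solution satisfies*

$$
s=\frac{16\pi^3\sigma}{45}\frac{a_T^3}{\alpha^2}\,T^3+O(T^{4-\varepsilon}),\qquad a_T=\frac{\chi-\mathrm{Re}\,G_1}{\omega_1}\in[c,C]. \tag{12}
$$

*(b) On any branch of Model I, pure Model II or Model III,*

$$
E(T)=E(0)+\tfrac14AT^4+o(T^4), \tag{13}
$$

*with $A$ given by (1) at $T=0$. In terms of $m_j=\frac1{j!}\int_{\mathbb R}\tau^jr^0\,d\tau$,*

$$
\frac{a^2}{\alpha^2}=M+m_2\quad(\mathrm{I,II}),\qquad \frac{a^2}{\alpha^2}=m_2+\frac94\chi(1+m_1)^2\quad(\mathrm{III}). \tag{14}
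$$

*(c) A branch exists for all sufficiently large $M$ or $S$. (In Model I we require that marginality can be solved at $b=0$, as it can for $d\le4$.) For a mixture with at least two terms and sufficiently large $M$, this branch has*

$$
E(T)=E(0)-\frac{\pi a}{3}\,(y-w)\,\xi\,\frac{d}{dq}\ln\frac{q\xi'}{\xi}\;T^2+o(T^2). \tag{15}
$$

*The coefficient is evaluated at $q^0$ and is nonzero.*

Statements about $C_v$ are meant in the integrated sense of (13) and (15).

### A. General properties.

We introduce a primitive of $g$:

$$
L=\int\nu(d\lambda)\ln(\lambda+D+\mu-\kappa_2g)+\tfrac12\kappa_2g^2\quad(\mathrm{I,II}),
$$

$$
L=-\ln|g|+J^2q^2(\mathrm{Re}\,g^2+\tfrac12|g|^2)\quad(\mathrm{III}).
$$

In Models I and II, marginality gives $d\mu/db=-\kappa_3\chi$. The equations for $g$ then imply $dL=\mathrm{Re}(g\,dD)+\partial_bL\,db$, with

$$
\partial_bL=\kappa_3(\tfrac12g^2-\chi g)\quad(\mathrm{I,II}),\qquad \partial_bL=J^2q(2\,\mathrm{Re}\,g^2+|g|^2)-2\sqrt3J\,\mathrm{Re}\,g\quad(\mathrm{III}). \tag{16}
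$$

Marginality places a square root singularity of $g$ at $D=0$. Put $Y=(\mathrm{Im}\,D)^2$, which vanishes in Models I and II.

**Lemma 1.** *The function $g$ is continuous on $D\ge0$ (I, II) or on $\mathrm{Re}\,D\ge0$ (III), and real analytic for $D\neq0$. Near $D=0$ there is an analytic function $Z=\mathrm{Re}\,D+\frac94\chi Y+O(Y^2)$ such that $g$ is analytic in $(\sqrt Z,\mathrm{Im}\,D)$, and*

$$
\mathrm{Re}\,g=\chi-\alpha\sqrt Z+O(Z), \tag{17}
$$

$$
L=L(0)+\chi\,\mathrm{Re}\,D+c_1Y-\tfrac23\alpha Z^{3/2}+L_4 . \tag{18}
$$

*Here $L_4$ is analytic in $(\sqrt Z,Y)$ and of order at least four, counting $\sqrt Z$ as one and $Y$ as two.*

The proof is in Appendix A 1. Since $|g|\le\chi$, it follows that for all $D$

$$
\chi-\mathrm{Re}\,g\le C\big(\sqrt{\mathrm{Re}\,D}+|\mathrm{Im}\,D|\big). \tag{19}
$$

**Lemma 2.** *For a physical solution, $0<|\tau|\le3\beta/4$ and every $l\ge0$,*

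$$
|G^{(l)}(\tau)|\le C_l|\tau|^{-l}(1+|\tau|)^{-2},\qquad |r^{(l)}(\tau)|\le C_l|\tau|^{-l}(1+|\tau|)^{-4}. \tag{20}
$$

*Proof.* The function $G$ is nonnegative and convex on $(0,\beta)$, so $G\le b+\frac12$ in Model III and $G\le b$ in the others. Given $0<t\le\beta/2$, choose $n$ with $\pi/2<\omega_nt\le\pi$. On $[t/2,3t/2]$ we have $1-\cos\omega_n\tau\ge\frac14$, and by convexity the integral of $G$ over this interval is at least $tG(t)$. The same holds for $G_-$. Hence

$$
t\,G(\pm t)\le4(\chi-\mathrm{Re}\,G_n). \tag{21}
$$

This first gives $G\le C/|\tau|$. We now use $r\le C(G_+^2+G_-^2)$ and pass three times through (9), (19) and (21), with $|\omega|\le\pi$:

| bound on $r$ | on $\mathrm{Re}\,D$ | on $\lvert\mathrm{Im}\,D\rvert$ | new bound on $G$ |
|---|---|---|---|
| $\lvert\tau\rvert^{-2}$ | $\lvert\omega\rvert$ | $\lvert\omega\rvert^{1/2}$ | $\lvert\tau\rvert^{-3/2}$ |
| $\lvert\tau\rvert^{-3}$ | $\lvert\omega\rvert^{3/2}$ | $\lvert\omega\rvert$ | $\lvert\tau\rvert^{-7/4}$ |
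| $\lvert\tau\rvert^{-7/2}$ | $\omega^2$ | $\lvert\omega\rvert$ | $\lvert\tau\rvert^{-2}$ |

This proves (20) for $l=0$. Any $F\in\mathcal L$ is analytic for $0<\mathrm{Re}\,\tau<\beta$ and obeys $|F(\tau)|\le F(\mathrm{Re}\,\tau)$. Cauchy's estimate on a disc of radius $|\tau|/8$ gives the derivatives. ∎

### B. Variational equations.

We use a stationary functional of the Luttinger–Ward type [14], built so that marginality holds identically:

$$
f=T\ln\Big(2\sinh\frac{\beta\omega_r}2\Big)+T\sum_n\Lambda_n+\sigma\int[r\,(G_--b)-V]+U(b), \tag{22}
$$

$$
\Lambda_n=\sigma L(D_n)-\tfrac12\ln(1+\omega_n^2/\omega_r^2).
$$

In Models I and II, $\omega_r=M^{-1/2}$ and $U'=\frac12\kappa_3\chi b$. In Model III, $\omega_r=1$ and $U=\sqrt3Jb^2$.

We regard $\beta$, $b$, $G(\beta\,\cdot)$ and $r(\beta\,\cdot)$ as independent variables, with $D_n$ defined by (9). In Models I and II the two functions are even. Near a solution, $f$ is $C^1$ for the sup norm. Indeed $D_0\equiv0$, the other $D_n$ avoid the singularity of $L$, and $\Lambda_n=O(n^{-2}+|r_n/n|)$ is summable by the Cauchy–Schwarz inequality, as are its variations.

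Every solution is a stationary point of $f$:

- Varying $r$ gives $T\sum_n\mathrm{Re}[g(D_n)(1-e^{i\omega_n\tau})]=b-G(-\tau)$, which follows from (9).
- Varying $G$ gives the expressions for $r$ in (10) and (11).
- Varying $b$ in Models I and II, the sum contributes $\frac14\kappa_3\int G^2-\frac12\kappa_3\chi b$, by (16) and Parseval's identity. The integral contributes $-\frac14\kappa_3\int G^2$, because $\partial_bV=-r+\frac12\kappa_3G^2$. The term $U'$ cancels what remains.
- Varying $b$ in Model III, the sum contributes $J^2q\int(G_+^2+2G_+G_-)-2\sqrt3Jb$. The integral cancels the first term and $U'$ the second.

At a solution, $\partial_\beta f$ is therefore the same along every $C^1$ deformation of $b$, $G$ and $r$. We define

$$
s=\beta^2\partial_\beta f,\qquad \mathcal E=\partial_\beta(\beta f)=f+Ts .
$$

Along a branch $df/dT=-s$, so that $d\mathcal E=T\,ds$. We now evaluate $\partial_\beta f$ along two different deformations.

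**Dilating time.** Keep $b$, $G(\beta\,\cdot)$ and $\beta^2r(\beta\,\cdot)$ fixed. Then $\beta\partial_\beta D_n$ equals $-D_n-M\omega_n^2$ in Models I and II, and $-D_n$ in Model III. The two terms containing $\omega_r$ together supply a $1$ in each term of the Matsubara sum, and $\beta\int r(G_--b)$ is constant. Thus

$$
\mathcal E=T\sum_n\big[1+\sigma\,\mathrm{Re}(G_n\,\beta\partial_\beta D_n)\big]-2\sigma\int V+U .
$$

Eliminating $D_n$ with (10) or (11), we find

$$
\mathcal E=T\sum_n\big[1-\tfrac12(z_n+M\omega_n^2)G_n\big]-\int[\varphi(G-b)-\kappa_0]+\kappa_1\chi+\tfrac12\mu b+U\quad(\mathrm{I,II}), \tag{23}
$$

$$
\mathcal E=-J^2q^2\int(G_+^2+2G_+G_-)-2\int V+\mu b+U\quad(\mathrm{III}). \tag{24}
$$

**Inserting time far from the origin.** Choose an even $\psi\in C_c^\infty(-\frac23,\frac23)$ with $\psi\ge0$ and $\sum_j\psi(x+j)=1$. On the real line, set $\tilde r=\psi(\tau/\beta)r$ and $\tilde G=\psi(\tau/\beta)G$. For $\beta'$ near $\beta$, keep $b$ fixed and take the $\beta'$-periodizations of $\tilde r$ and $\tilde G$. This deformation is $C^1$, because $\tau F'(\tau)\to0$ as $\tau\to0$ for $F\in\mathcal L$.

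Along it, $D_n=D(2\pi n/\beta')$ for the fixed function

$$
D(\omega)=k(\omega)+\int_{\mathbb R}(1-e^{i\omega\tau})\,\tilde r\,d\tau . \tag{25}
$$

Likewise $\Lambda_n=\Lambda(2\pi n/\beta')$ for a fixed function $\Lambda$.

The term $b\int r$ does not change, and $G$ and $r$ change only at distances larger than $\beta/4$ from the origin. There, by Lemma 2, $rG_--V$ is $O(T^6)$ and its $\beta'$-derivative is $O(T^7)$. The integral in (22) therefore contributes $O(T^4)$ to $s$. The first term of (22) contributes an exponentially small amount. This leaves

$$
s=-\sum_n(\omega\Lambda)'(\omega_n)+O(T^4). \tag{26}
$$

Appendix A 2 shows that at small $\omega$

$$
\Lambda=c_0+c_2\omega^2+\sigma\chi\,\mathrm{Re}\,D(\omega)-\frac{2\sigma}3\frac{\tilde a^3}{\alpha^2}|\omega|^3+O(|\omega|^{4-\varepsilon}), \tag{27}
$$

where $\tilde a$ is given by (14) with $\tilde r$ in place of $r^0$.

The term $\mathrm{Re}\,D$ has its own $|\omega|^3$ singularity, which describes the decay of one soft mode into two. It is of the same order as the explicit cubic term. However, by Poisson's formula the sum (26) samples the Fourier transform of $\Lambda$ only at $\tau=\pm\beta,\pm2\beta,\dots$, where $\tilde r$ vanishes. The decay term thus drops out exactly. Appendix A 3 carries out the summation and completes the proof of (a).

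### C. Specific heat: low temperature expansion.

On a branch, Lemma 2 and dominated convergence give $\tilde a\to a$ and $D(\omega)\to D^0(\omega)$. By (17), $a$ is the slope of $\mathrm{Re}\,G^0(\omega)$. Integrating $df/dT=-s$, we obtain

$$
\mathcal E(T)=f(0)+Ts-\int_0^Ts\,dT'=f(0)+\tfrac14AT^4+o(T^4). \tag{28}
$$

It remains to compute $\Delta=E-\mathcal E$, which turns out to depend on $b$ alone.

#### 1. Model I.

Parseval's identity applied to (2) gives

$$
T\sum_n(z_n-M\omega_n^2)G_n=\Sigma b+\kappa_1\chi-\int[(G-b)\varphi'(G-b)+b\kappa_1].
$$

Subtracting (23) from (4) then yields $\Delta=-\frac12(\kappa_1+b\kappa_2)\chi-X-U$. By (3),

$$
\Delta'=-\tfrac w2(\kappa_1+b\kappa_2)-X'=0,
$$

which proves (13). Explicitly,

$$
A=\frac{8\pi^3}{15}\sqrt{\frac{\mathcal J_2^3}{\mathcal J_3}}\;M_*^{3/2},\qquad M_*=M+\tfrac12\int_{\mathbb R}\tau^2r^0\,d\tau>M. \tag{29}
$$

Quantum fluctuations thus act only by shifting $\Sigma$ and increasing the mass.

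As a check, take $d=3$, elastic constant $c$ and weak pinning. Then $\alpha=1/(4\pi c^{3/2})$ per unit volume, and $A=\frac{2\pi^2}{15}(M_*/c)^{3/2}$. Setting $M_*=M$ gives the leading order result of Ref. [7].

For a marginal one step solution, the breakpoint is $w_c=\Sigma/\kappa_1$ and $X=w_c(\kappa_0+\frac12b\kappa_1)$. Using $\Sigma'=-\kappa_2w$, we find

$$
\Delta'=(w_c-w)\Big(\frac{\kappa_1}2-\frac{\kappa_0\kappa_2}{\kappa_1}\Big).
$$

Equation (13) survives when $w_c\equiv w$, the relation used for $d=2$ in Ref. [8]. For a single cosine without cutoff, $\Delta'=\Sigma\,(d-2)/[2(4-d)]$. This is the coefficient behind the negative linear term found for $d<2$, at leading order in $\hbar$, in Ref. [7].

#### 2. Model II.

Here $z_nG_n=1$, so (6) and (23) give $\Delta=-y\xi-\chi\xi'-\frac12\mu b-U$. We have

$$
\frac{d}{db}\big(\tfrac12\mu b+U\big)=\frac1\chi=\chi\xi'',\qquad \frac{d\chi}{dq}=-w,\qquad \frac{dy}{dq}=(w-y)\Big(\frac{\xi''}{\xi'}+\frac1q\Big),
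$$

the last by (5). Therefore

$$
\frac{d\Delta}{dq}=(y-w)\,\xi\,\frac{d}{dq}\ln\frac{q\xi'}{\xi}. \tag{30}
$$

For a pure model $q\xi'/\xi=p$, so $\Delta$ is constant and (13) follows, with

$$
A=\frac{8\pi^3}{15}\Big(\frac a\chi\Big)^3=\frac{8\pi^3}{15}(\chi M_*)^{3/2}. \tag{31}
$$

The first quantum correction is now easy to obtain. Let $\chi_1=\xi''(1)^{-1/2}$ and $\epsilon_1=\sqrt{\chi_1/M}$. At leading order $G(\omega)=\chi_1e^{-2|\theta|}$, where $2\sinh\theta=\omega\sqrt{\chi_1M}$. This gives $b=4\epsilon_1/(3\pi)$, and hence

$$
\frac{\chi}{\chi_1}-1\simeq(p-2)\frac{2\epsilon_1}{3\pi},\qquad \frac{m_2}M\simeq\frac{\kappa_3}{4M}\int\frac{d\omega}{2\pi}G'(\omega)^2=(p-2)\Big(\frac14-\frac2{3\pi}\Big)\epsilon_1 .
$$

Combining the two,

$$
A=\frac{8\pi^3}{15}(\chi_1M)^{3/2}\Big[1+\frac38(p-2)\,\epsilon_1+o(\epsilon_1)\Big].
$$

For a mixture, the $T^2$ shift of $q$ enters the energy through (30). Appendix B proves that for large $M$

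$$
q(T)=q^0-\frac{\pi a}3T^2+o(T^2), \tag{32}
$$

and (28), (30) and (32) give (15).

To see that the coefficient is nonzero, note that $q\frac d{dq}(q\xi'/\xi)$ is the variance of $p$ under the weights $c_pq^p/\xi$, which is positive for a mixture. The function $(y-w)/\chi$ is rational in $q$, and behaves as $(p_{\min}-2)/(2q)$ at small $q$. It therefore has finitely many zeros. Since $q^0<1$ and $q^0\to1$ as $M\to\infty$, these zeros are avoided for large $M$.

For example, $\xi=q^3+q^4$ has $(y-w)/\chi=31/42$ at $q=1$, so its linear term is negative. This is the analogue of the $d<2$ effect of Ref. [7]. It describes the energy of the marginal saddle point, which need not be the energy reached by the dynamics of a mixed model [15].

#### 3. Model III.

Expanding (8) and using $\int G=\chi$, we have

$$
E=-J^2q^2\int(G_+^2+2G_+G_-)-2\int V-\sqrt3Jq^2 .
$$

Comparison with (24) gives $\Delta=-\sqrt3J(q+b)^2=-\sqrt3J(S+\frac12)^2$, a constant. This proves (13), with

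$$
A=\frac{16\pi^3}{15}\Big(\frac a\chi\Big)^3 . \tag{33}
$$

As $S\to\infty$, (14) gives $a/\chi\simeq\sqrt3/(2JS)$, so that $A\simeq2\sqrt3\,\pi^3/[5(JS)^3]$.

## IV. CONCLUSION.

On any branch of the three models of Ref. [8], the cubic term is nonzero and is given by (1), whatever the strength of the quantum fluctuations. In the spin glasses, the ratio $A(\chi/a)^3$ is independent of $p$, $M$, $J$ and $S$. It equals $8\pi^3/15$ per real coordinate and $16\pi^3/15$ per complex boson. The oscillator picture of Refs. [9,10] is thus exact for these saddle points at order $T^3$, once the mass is renormalized. The relation has no free parameter and can be tested on numerical solutions such as those of Refs. [5,13].

Marginality alone fixes the entropy. The energy follows it only if $\Delta$ is constant. In (30) this can happen for two separate reasons: the breakpoint has the value required by continuous RSB, or the interaction is homogeneous.

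We have constructed the branch only for large $M$ or $S$. At stronger fluctuations, parts (a) and (b) apply to whichever solutions exist, but we have not determined how far these extend. Models whose single site problem is not Gaussian, such as the transverse field Sherrington–Kirkpatrick model, are not covered.

## APPENDIX A: LOW TEMPERATURE EXPANSION, DETAILED CALCULATIONS.

### 1. Proof of Lemma 1.

In Models I and II, $D=h(g)\equiv\mathcal J_1^{-1}(g)+\kappa_2g-\mu$. On $(0,\chi]$ this function decreases strictly from $\infty$ to $0$. Marginality gives $h'(\chi)=0$, and $h''(\chi)=2/\alpha^2$. So $g$ is analytic in $\sqrt D$ and obeys (17) with $Z=D$. Integrating $L'=g$ gives (18).

In Model III, put $x=g/\chi$ and $P=\chi D=P_1+iP_2$. Then

$$
P=\frac1x+\frac{2x+\bar x}{3}-2 .
$$

For $0<|x|<1$ this map is injective and a local diffeomorphism, because $|1/x-1/x'|>|x-x'|$. It sends $0$ to $\infty$, and maps the unit circle bijectively onto the ellipse $2\cos\theta-2-\frac23i\sin\theta$. It therefore maps the punctured disc onto the exterior of the ellipse. This exterior contains the half plane $P_1\ge0$, except for the point $P=0$.

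Near that point write $x=1-u+iv$. Then

$$
P_2=v\big(\tfrac13-|x|^{-2}\big),\qquad P_1=\mathrm{Re}\,[(1-x)^2/x].
$$

The first equation gives $v=-\frac32P_2+\dots$, analytic in $(u,P_2)$ and odd in $P_2$. The second becomes

$$
P_1=u^2-\tfrac94P_2^2+O(u^3,\,uP_2^2,\,P_2^4).
$$

By the Morse lemma with parameter $P_2^2$, there is an analytic coordinate $\tilde u=u+O(u^2,P_2^2)$ in which

$$
P_1=\tilde u^2-\tfrac94P_2^2+O(P_2^4),
$$

with a last term independent of $\tilde u$. Define $\chi Z=\tilde u^2$. The condition $|x|\le1$ forces $u\ge0$, which selects $\tilde u=+\sqrt{\chi Z}$ and gives (17).

Finally, $L$ is analytic in $(\tilde u,P_2^2)$, and $\partial L/\partial\tilde u=2\tilde u(1-u)$. Integrating in $\tilde u$ gives (18). ∎

### 2. Behavior of $\Lambda(\omega)$.

We write $F\in\mathcal S^m$ if $|F^{(j)}(\omega)|\le C_j|\omega|^{m-j}$ for all $j$ and all small $\omega\neq0$, uniformly in $T$. Let $\tilde m_j=\frac1{j!}\int\tau^j\tilde r$. These moments are bounded for $j\le2$.

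*Low frequency.* We claim that

$$
D=k-i\tilde m_1\omega+\tilde m_2\omega^2+\mathcal S^{3-\varepsilon}. \tag{A1}
$$

Cut $\tilde r$ smoothly into a piece supported near the origin and dyadic pieces at $|\tau|\sim t=2^l$. The first contributes a remainder in $\mathcal S^3$.

By (20), each dyadic piece contributes a remainder $t^{-3}H_t(t\omega)$. Here $H_t$ is a Schwartz function minus its Taylor polynomial of degree two, with bounds uniform in $t$. Hence $|H_t^{(j)}(x)|\le C_j|x|^{3-\varepsilon-j}$ for all $x$. The $j$th derivative of the remainder is at most $C_jt^{-\varepsilon}|\omega|^{3-\varepsilon-j}$, and summing over $t$ proves (A1).

*Lower bound.* We have

$$
\mathrm{Re}\,D(\omega)\ge c\min(\omega^2,1). \tag{A2}
$$

In Models I and II this is immediate. In Model III, $\int G=\chi$ and (20) show that $G\ge c$ on a set of measure at least $c$ inside a fixed interval. Since $r\ge J^2qG^2$, (A2) follows. In particular $c\le\tilde a\le C$.

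By (A1),

$$
Z=(\tilde a/\alpha)^2\omega^2+\mathcal S^{3-\varepsilon},\qquad Y=\text{const}\cdot\omega^2+\mathcal S^{4-\varepsilon}.
$$

Therefore $Z^{3/2}=(\tilde a/\alpha)^3|\omega|^3+\mathcal S^{4-\varepsilon}$ and $L_4\in\mathcal S^4$. Equation (18) now gives (27), with a remainder in $\mathcal S^{4-\varepsilon}$. Equation (17) at $\omega_1$ gives $a_T=\tilde a+O(T^{1-\varepsilon})$.

*High frequency.* The Lehmann representation implies $\int_{0<|\tau|<1}|\tau^jr^{(j+1)}|\le C_j$. Integrating by parts, the $j$th derivative of the Fourier transform of $\tilde r$ is $O(|\omega|^{-1-j})$.

At large $D$ we have $L=\ln D+O(1/D)$ in Models I and II, and $L=\ln|D+\mu|+O(|D|^{-2})$ in Model III. Both remainders are real analytic in $1/D$. Hence $\Lambda^{(j)}=O(|\omega|^{-2-j})$. At intermediate frequencies all derivatives of $\Lambda$ are bounded, by (A2) and Lemma 1.

### 3. The Matsubara sum.

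Let $\Theta(\omega)$ be an even Schwartz function with $\Theta(0)=1$, whose Fourier transform is supported in $[-1,1]$. Write $\Lambda=\Lambda_1+\Lambda_2+\Lambda_3$, with

$$
\Lambda_1=\Theta\,(c_0+c_2'\omega^2+\sigma\chi\,\mathrm{Re}\,D),\qquad \Lambda_2=-\frac{2\sigma}3\frac{\tilde a^3}{\alpha^2}|\omega|^3e^{-\omega^2}.
$$

We choose $c_2'$ so that $\Lambda_3\in\mathcal S^{4-\varepsilon}$. Let $\ell_i(\tau)=\int\frac{d\omega}{2\pi}e^{-i\omega\tau}\Lambda_i$. Poisson's formula turns (26) into

$$
s=\beta\sum_{j\ne0}\sum_{i=1}^3(\tau\ell_i')(j\beta)+O(T^4).
$$

The $j=0$ term is absent because $(\omega\Lambda)'$ integrates to zero. The three pieces behave as follows.

- The function $\ell_1$ is supported in $|\tau|\le\frac23\beta+1<\beta$, and contributes nothing.
- For $\Lambda_3$, split the Fourier integral of $(\omega\Lambda_3)'$ smoothly at $|\omega|\sim1/|\tau|$, and integrate the outer part by parts six times. This gives $\tau\ell_3'=O(|\tau|^{-5+\varepsilon})$, a contribution $O(T^{4-\varepsilon})$.
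- The transform of $|\omega|^3e^{-\omega^2}$ is $6/(\pi\tau^4)+O(\tau^{-6})$, and this expansion may be differentiated. Hence $\tau\ell_2'=16\sigma\tilde a^3/(\pi\alpha^2\tau^4)+O(\tau^{-6})$.

Using $\sum_{j\ne0}j^{-4}=\pi^4/45$, we obtain (12). ∎

## APPENDIX B: CONSTRUCTION OF THE BRANCH.

Given $G$, compute $b$, $r$ and $D_n$, and let $\Psi G$ be the function with Fourier coefficients $g(D_n)$. Solutions are fixed points of $\Psi$. At $T=0$, sums become integrals and the Lehmann representation holds on each half line.

### 1. The map $\Psi$ preserves $\mathcal L$.

We first show that if $F\in\mathcal L$ and $c>F_0$, then $1/[k(\omega_n)+c-F_n]$ are the coefficients of a function in $\mathcal L$.

By approximation we may take the spectral measure of $F$ to have finite support. With $z=i\omega_n\neq0$ we then have $F_n=\sum_jp_j\Omega_j/(\Omega_j-z)$, where $p_j>0$, $\Omega_j\ne0$ and $\sum p_j\le F_0$. The function $H=1/(k+c-F)$ satisfies

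$$
-\frac1{zH}=-\frac kz-\frac{c-\sum p_j}{z}+\sum_j\frac{p_j}{\Omega_j-z},\qquad -\frac kz=Mz\ \text{ or }\ 1 .
$$

The right side maps the upper half plane into itself, and so does $zH$. The function $zH$ is rational, bounded at infinity and zero at the origin. Its partial fractions therefore give $H=\sum_lp_l'\Omega_l'/(\Omega_l'-z)$ with $p_l'>0$. The excess $1/(c-F_0)-H(0)\ge0$ at $n=0$ adds a nonnegative constant in $\tau$. This proves the claim.

Now let $\mathsf KF=\kappa_2F$ in Models I and II. In Model III let $\mathsf KF=J^2q^2(2F_++F_-)$, $\nu=\delta_0$ and $\Sigma=1/\chi$. Starting from the constant $F=T\chi$, iterate

$$
F_n\mapsto\int\frac{\nu(d\lambda)}{\lambda+\mu+D_n-(\mathsf KF)_n}.
$$

The zero mode stays equal to $\chi$. By the claim, applied to $r+\mathsf KF$, each iterate lies in $\mathcal L$.

When $\mathrm{Re}\,D_n>0$, the iteration contracts the disc $|F_n|\le\chi$ with ratio at most $\mathcal J_2(\Sigma+\mathrm{Re}\,D_n)/\mathcal J_2(\Sigma)<1$. It therefore converges to $g(D_n)$. The case $\mathrm{Re}\,D_n=0$ follows by continuity. Since Laplace transforms of positive measures are closed under pointwise limits, $\Psi G\in\mathcal L$.

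### 2. Contraction.

In Models I and II, put $\eta=M^{-1/2}$, measure time in units of $\sqrt M$, and measure $G(\tau)$ in units of $\eta$. In Model III, put $\eta=1/S$ and measure time in units of $1/(JS)$. Then $k=\omega^2$ or $-i\omega$, and $r$ is of order $\eta G^2$. The function $g$ depends on $b$ only through $\eta b$, or $\eta(b-\frac12)$ in Model III.

Let $\mathcal K(K)$ be the convex set of functions with $0\le G\le K(1+|\tau|)^{-2}$ for $|\tau|\le\beta/2$, even in Models I and II. For $\eta<\eta_0(K)$, on this set $\mathrm{Re}\,D_n\le C\omega_n^2$ and $|\mathrm{Im}\,D_n|\le C|\omega_n|$. Moreover $D_n\ge\omega_n^2$ in Models I and II, and $|\mathrm{Im}\,D_n|\ge|\omega_n|/2$ in Model III. Lemma 1 and the large $D$ behavior of $g$ give

$$
|\nabla_Dg|\le\frac{C}{|\omega_n|(1+|\omega_n|)}\quad(n\ne0),\qquad |\partial_bg|\le\frac{C\eta}{1+\omega_n^2}. \tag{B1}
$$

A variation $\delta G$ produces $|\delta r|\le C_K\eta(1+|\tau|)^{-2}\|\delta G\|_\infty$. Since $|1-e^{ix}|\le2|x|^{1/2}$, it follows that $|\delta D_n|\le C_K\eta|\omega_n|^{1/2}\|\delta G\|_\infty$. Summing over $n$ with (B1),

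$$
\|\delta\Psi G\|_\infty\le C_K\,\eta\,\|\delta G\|_\infty, \tag{B2}
$$

uniformly for small $T\ge0$.

For $G\in\mathcal L\cap\mathcal K(K)$, the function $\Psi G$ is convex, and it is bounded because $\mathrm{Re}\,g(D_n)=O((1+\omega_n^2)^{-1})$. Equations (19) and (21) then show that $\Psi G\in\mathcal K(K_0)$, with $K_0$ independent of $K$ once $\eta<\eta_0(K)$. So for small $\eta$, $\Psi$ is a contraction of the closed set $\mathcal L\cap\mathcal K(K_0)$ and has a unique fixed point there.

By (B2) and the implicit function theorem, the fixed point is $C^1$ in $T>0$. By (20), it has subsequential limits as $T\to0$. Dominated convergence shows that each limit is the unique $T=0$ fixed point $G^0$. The fixed points therefore form a branch.

### 3. Thermal shift of $q$ in Model II.

We compare the solution with $G^p(\tau)=\sum_jG^0(\tau+j\beta)$, whose coefficients are $G^0(\omega_n)$. This trial function is suggested by the observation of Ref. [8] that the nonzero Matsubara modes are unchanged at order $T^2$.

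The estimates of Appendix A 2 at $T=0$ give $G^0(\omega)=\chi^0-a|\omega|+\mathcal S^{2-\varepsilon}$. Hence $G^0(\tau)\sim a/(\pi\tau^2)$, and

$$
\delta b\equiv G^p(0)-b^0=2\sum_{j\ge1}G^0(j\beta)=\frac{\pi a}3T^2+o(T^2).
$$

By (20) and evenness, $G^p-\delta b=G^0+O(\tau^2T^4)$ for $|\tau|\le\beta/2$. Let $\delta\kappa_2$ and $\delta\mu$ be the changes caused by $\delta b$. Substituting in (10), we find

$$
r[G^p]=r^0-\delta\kappa_2\,G^p+O(T^4),
$$

$$
D_n[G^p]=D^0(\omega_n)-\delta\kappa_2(\chi^0-G^p_n)+O(T^3).
$$

On the other hand, at $b=b^0+\delta b$ the function $h$ of Appendix A 1 satisfies

$$
h(G^p_n)=D^0(\omega_n)+\delta\kappa_2G_n^p-\delta\mu,\qquad \delta\mu=\chi^0\delta\kappa_2+O(T^4).
$$

Thus $h(G^p_n)=D_n[G^p]+O(T^3)$. Since $G_n^p\le\chi^0\le\chi$, we may invert $h$.

For $n\neq0$ we have $D_n\ge\omega_n^2\gg T^3$, so (B1) bounds $|(\Psi G^p)_n-G^p_n|$ by $CT^3/[|\omega_n|(1+|\omega_n|)]$. For $n=0$ the difference is $O(T^2)$. Summing,

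$$
\|\Psi G^p-G^p\|_\infty=O(T^3|\ln T|).
$$

The function $G^p$ lies in $\mathcal K(CK_0)$, where (B2) also holds for small $\eta$. The same bound therefore holds for $\|G-G^p\|_\infty$. Evaluating at $\tau=0$ proves (32), and completes the proof of (c). ∎
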